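\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbf Z}}
\def\N{{\mathbf N}}
\def\T{{\mathbf T}}
\def\M{{\mathcal M}}
\def\A{{\mathcal A}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}

\title{Finite normal subgroups and spectral multiplicities\\ of the powers of an automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ryzhikov's theorem on the spectral multiplicities of powers of weakly mixing automorphisms. To any sequence of positive integers we attach a semidirect product of a subgroup of the circle with $\Z$. For a generic action of this group, the generator $R$ of $\Z$ is weakly mixing and of rank one, and one formula gives the multiplicity sets of all the powers $R^n$. A sequence of primes yields Ryzhikov's non-homogeneous example. A sequence in which each term divides the next yields his homogeneous one.
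\end{abstract}

\section{Introduction}

Let $T$ be an automorphism of a non-atomic Lebesgue probability space $(X,\mu)$. We use the same letter for the unitary operator $f\mapsto f\circ T^{-1}$ on the space $H$ of zero-mean functions in $L_2(X,\mu)$. The set of essential values of its spectral multiplicity function is denoted by $\M(T)$, and $mm(T)=\sup\M(T)$. The spectrum is \emph{homogeneous} if $\M(T)$ has one element. Weak mixing means that $T$ has no eigenvectors in $H$. In that case adjoining the constants to $H$ does not change $mm(T^n)$.

For a weakly mixing $T$ the sequence $mm(T^n)$ can be constant or periodic [Ry1]. Ryzhikov [Ry2] discovered that it can also be very irregular. Our purpose is to give a simpler proof of his result, which we state together with the refinements listed in the abstract of [Ry2].

\medskip
{\bf Theorem.} {\it
{\rm (a)} There are a weakly mixing rank-one automorphism $R$ and an infinite set $A=\{n_1<n_2<\dots\}$ such that
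$$mm(R^{n_k})=n_k,\qquad mm(R^{n_k+1})=1,\qquad |\M(R^{n_k})|=2^k\qquad(k\ge1).$$

{\rm (b)} There is a weakly mixing automorphism $S$ such that every $S^n$, $n\ge1$, has homogeneous spectrum and the sequence $mm(S^n)/n$ has infinitely many limit points. One can also have $mm(S^n)=n$ for $n\le2010$ and $mm(S^{2011})=1$.}
\medskip

In [Ry2], part (a) is proved with an infinite product of automorphisms taken from generic actions of the groups $\Z^p\rtimes\Z/p\Z$ studied in [Ry1]. The factors are chosen inductively so as to satisfy a system of weak limit conditions. For part (b) a further group is introduced, and two such infinite products serve as models for its actions. Here both parts are special cases of one formula (Theorem 4), obtained from a single application of Baire's theorem. The only models are a Bernoulli action and explicit actions by rotations. No result of [Ry1] or [Ry2] is used.

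The method of generic actions of an auxiliary group is due to Ageev [Ag] and was simplified in [D] and [Ry1]. The argument closest to ours is that of Danilenko and Solomko [DS], who obtain homogeneous spectrum from a Bernoulli model and a model with discrete spectrum. Our Model 2 is an adaptation of theirs. The same pair of models appears in [Ry2] in a different problem, that of conjugate powers. Producing multiplicity by permuting the characters of a finite cyclic group goes back to Oseledets [Os] and Robinson [Ro].

What we add is the choice of a group with many \emph{finite normal} subgroups. Generically, averaging over such a subgroup is a spectral projection of every power of $R$. These projections cut the spectrum into pieces on which the multiplicity can be read off.

Apart from the spectral theorem and Baire's theorem, we use Rokhlin's lemma for one aperiodic automorphism and the infinitude of primes $\ell\equiv1\pmod d$. For the words ``rank one'', and for nothing else, we use del Junco's theorem [J]: an ergodic automorphism with discrete spectrum has rank one.

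\section{The group, divisibility of multiplicities, towers}

Fix positive integers $d_1,d_2,\dots$. For $n\ge1$ and a finite, possibly empty, set $E\subset\N=\{1,2,\dots\}$ put
$$m_E(n)=\lcm\{\gcd(n,d_i): i\notin E\}.$$

Choose distinct primes $\ell_i\equiv1\pmod{d_i}$, and let $C_i$ be the subgroup of order $\ell_i$ in the circle $\T={\mathbf R}/\Z$. The sum $C=\bigoplus_iC_i\subset\T$ is direct. Let $\theta$ be an automorphism of $C$ that acts on each $C_i$ as multiplication by a residue of multiplicative order $d_i$ modulo $\ell_i$. Our group is
$$G=C\rtimes\langle r\rangle,\qquad \langle r\rangle\cong\Z,\qquad rcr^{-1}=\theta c\quad(c\in C).$$
All the subgroups $C_J=\bigoplus_{i\in J}C_i$, $J\subset\N$, are normal.

For a measure-preserving action $(T_\gamma)_{\gamma\in G}$ we write
$$R=T_r,\qquad P_i=\frac1{\ell_i}\sum_{c\in C_i}T_c,\qquad P_E=\prod_{i\in E}P_i .$$
Thus $P_E$ is the orthogonal projection of $H$ onto the $C_E$-invariant vectors, and $P_\emptyset=I$. These projections commute with each other and with $R$.

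\medskip
{\bf LEMMA 1.} {\it For any action of $G$, the restriction of $R^n$ to $\ker P_i$ is an orthogonal sum of $\gcd(n,d_i)$ copies of one operator.}
\medskip

{\it Proof.} We have $\ker P_i=\bigoplus_{\chi\ne1}H_\chi$, where $\chi$ runs over the non-trivial characters of $C_i$ and
$$H_\chi=\{f\in H: T_cf=\chi(c)f\text{ for all }c\in C_i\}.$$
Also $RH_\chi=H_{\chi\circ\theta^{-1}}$. Since $\ell_i$ is prime, the map $\chi\mapsto\chi\circ\theta^{-1}$ splits the non-trivial characters into cycles of length exactly $d_i$. Put $g=\gcd(n,d_i)$, mark every $g$-th character along each cycle, and let $L$ be the sum of the marked spaces $H_\chi$. Then
$$\ker P_i=L\oplus RL\oplus\dots\oplus R^{g-1}L,\qquad R^gL=L.$$
So $R^n$ preserves each summand, and the powers of $R$ intertwine its restrictions to them. \hfill$\square$
\medskip

Give $\mathrm{Aut}(X,\mu)$ the weak topology, and let $\A$ be the closure of the set of free $G$-actions in $\mathrm{Aut}(X,\mu)^G$. This is a Polish space of $G$-actions. A property is \emph{generic} if it holds on a dense $G_\delta$ subset of $\A$. The next lemma is known for all countable amenable groups [FW]. For $G$ it follows from the ordinary Rokhlin lemma.

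\medskip
{\bf LEMMA 2.} {\it The conjugates of any free action are dense in $\A$. Hence an isomorphism-invariant $G_\delta$ property is generic as soon as one free action has it.}
\medskip

{\it Proof.} Let $T$ and $T'$ be free actions. Take $h\ge2$ and put $D=C_{\{1,\dots,h\}}$. By freeness, $R$ induces an aperiodic automorphism of the space of $T_D$-orbits. Take a Rokhlin tower for it of height $h$ and of measure exactly $1-1/h$. Choose a measurable set $B\subset X$ containing one point from each of the finite orbits that form the base. The sets
$$T_\gamma B,\qquad \gamma\in W=\{r^tc:\ 0\le t<h,\ c\in D\},$$
are disjoint and have total measure $1-1/h$. The same construction for $T'$ gives a set $B'$ with $\mu(B')=\mu(B)$.

Take a measure-preserving bijection $\Psi:B\to B'$ and put $\Psi T_\gamma x=T'_\gamma\Psi x$ for $x\in B$, $\gamma\in W$. Extend $\Psi$ arbitrarily to an automorphism of $X$. We have $cW=W$ for $c\in D$, and $r\gamma\in W$ for $\gamma=r^tc\in W$ with $t<h-1$. Therefore, for each $\gamma\in D\cup\{r\}$, the maps $\Psi T_\gamma\Psi^{-1}$ and $T'_\gamma$ differ on a set of measure at most $2/h$. As $h\to\infty$, these conjugates of $T$ converge to $T'$. \hfill$\square$

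\section{Two models and the generic properties they provide}

{\bf LEMMA 3.} {\it A generic action of $G$ has the following properties for all $n,i\ge1$ and all finite $E\subset\N$.

\begin{enumerate}
\item Let $\Gamma$ be $\langle r\rangle$, or a subgroup $C_J$ where $J$ is an infinite set of the form $\{j:\gcd(n,d_j)=g\}$. Then $\inf_{\gamma\in\Gamma}|\langle T_\gamma f,f\rangle|=0$ for all $f\in H$. In particular, $R$ is weakly mixing, and these groups $C_J$ fix no non-zero vector of $H$.

\item The maximal multiplicity of $R^n$ on $P_EH$ is at most $m_E(n)$.

\item $P_i$ is a spectral projection of $R^n$, that is, $P_i=1_Z(R^n)$ for a Borel set $Z$.

\item $P_E\prod_{j\in F}(I-P_j)\ne0$ for every finite set $F$ disjoint from $E$.

\item $R$ has rank one.
\end{enumerate}}

{\it Proof.} These are countably many isomorphism-invariant conditions. By Lemma 2 and Baire's theorem, it is enough to find a free action for each condition separately and to check that each is $G_\delta$.

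\medskip
{\bf Model 1.} The Bernoulli action on $[0,1]^G$ is free, and $\langle T_\gamma f,f\rangle\to0$ as $\gamma\to\infty$ for every $f\in H$. So it has property 1.

\medskip
{\bf Model 2.} Fix $E$ and an irrational $\alpha$. Let $K$ be the closed subgroup of $\prod_{i\notin E}\Z/d_i\Z$ generated by ${\mathbf 1}=(1,1,\dots)$. For $k\in K$, let $\theta^k$ be the automorphism of $C_{\N\setminus E}$ that equals $\theta^{k_i}$ on $C_i$. Write $c\in C$ as $c'+c''$ with $c'\in C_E$ and $c''\in C_{\N\setminus E}$. On $C_E\times K\times\T$ with Haar measure put
$$R(b,k,y)=(\theta b,\ k+{\mathbf 1},\ y+\alpha),\qquad T_c(b,k,y)=(b+c',\ k,\ y+\theta^{-k}c'').$$
Then $RT_c=T_{\theta c}R$, so this is an action of $G$. It is free: if $t\ne0$, then $T_cR^t$ changes $y$ by an irrational amount, and if $c\ne0$, then $T_c$ changes $b$ or $y$.

The space $P_EH$ consists of the zero-mean functions of $(k,y)$. The non-trivial characters
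$$\xi(k)e(sy),\qquad \xi\in\widehat K,\quad s\in\Z,\quad e(y)=\exp(2\pi\sqrt{-1}\,y),$$
form a basis of it. They are eigenfunctions of $R^n$ with eigenvalues $\xi({\mathbf 1})^{-n}e(-ns\alpha)$.

The map $\xi\mapsto\xi({\mathbf 1})$ identifies $\widehat K$ with the group $\Lambda$ generated by the $d_i$-th roots of unity, $i\notin E$. As $\alpha$ is irrational, \emph{the eigenvalue determines $s$}. So its multiplicity is at most the number of $n$-th roots of unity in $\Lambda$. This number is $m_E(n)$, because $\gcd$ distributes over $\lcm$. We have obtained property 2 for the given $E$.

For the remaining properties we use this model with the empty set in place of $E$. Then $P_i$ is the average over the shifts $y\mapsto y+c$, $c\in C_i$. It fixes $\xi(k)e(sy)$ when $\ell_i\mid s$ and annihilates it otherwise. Thus $P_i$ is $I$ or $0$ on each eigenspace of $R^n$, which is property 3. Given disjoint finite sets $E$ and $F$, the operator in property 4 fixes $e(sy)$ for $s=\prod_{j\in E}\ell_j$. Finally, $R$ is an ergodic rotation of $K\times\T$, so it has rank one by [J].

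\medskip
{\bf The conditions are $G_\delta$.} These verifications are standard. Every finite linear combination of the operators $T_\gamma$ depends continuously on the action in the strong topology. This applies to $P_E$ and to Laurent polynomials in $V=R^n$. Moreover, the set where an infimum of non-negative continuous functions vanishes is $G_\delta$. Fix a dense sequence $f_1,f_2,\dots$ in $H$.

Property 1 need only be checked for $f=f_j$, so it is $G_\delta$. Each condition in property 4 is open.

Property 2, with $m=m_E(n)$, is equivalent to
$$\inf\ \sum_{j\le N}\Bigl\|P_E\Bigl(f_j-\sum_{s=1}^m\varphi_{js}(V)v_s\Bigr)\Bigr\|=0\quad\text{for all }N,$$
the infimum being over vectors $v_s\in H$ and Laurent polynomials $\varphi_{js}$. This is the Katok--Stepin criterion (cf.\ [DS]), and we recall its proof. If the multiplicity is at most $m$, then $P_EH$ is a sum of $m$ cyclic subspaces, and the infima vanish. Otherwise $P_EH$ has a reducing subspace on which $V$ is multiplication by $z$ in $L_2(\nu;{\mathbf C}^{m+1})$, with $\nu$ a probability measure. Let $w_0,\dots,w_m$ be the constant functions given by the standard basis. Fix $v_1,\dots,v_m$. The projections to this subspace of all the vectors $\sum_s\varphi_s(V)v_s$ take their values at $z$ in one space $L(z)$ of dimension at most $m$, and
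$$\sum_{j=0}^m\dist(w_j,L(z))^2=m+1-\dim L(z)\ge1.$$
Integrating, we see that $w_0,\dots,w_m$ cannot be approximated simultaneously. So some infimum is positive.

Property 3 is equivalent to
$$\inf\ \sum_{j\le N}\|P_if_j-\varphi(V)f_j\|=0\quad\text{for all }N,$$
the infimum being over Laurent polynomials with $|\varphi|\le1$ on the unit circle. Indeed, by the spectral theorem, the strong limits of such $\varphi(V)$ are exactly the operators $\psi(V)$ with $\psi$ Borel and $|\psi|\le1$. A projection of this form is a spectral projection.

Property 5 says that for all $N$ the first $N$ sets of a fixed dense sequence of measurable sets are approximated, with error less than $1/N$, by unions of levels of some tower $B,RB,\dots,R^{h-1}B$. For each $N$ this is an open condition: for $R'$ close to $R$, use the tower over $B\setminus\bigcup_{0<t<h}(R')^tB$. \hfill$\square$

\section{The multiplicity sets of all the powers}

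{\bf THEOREM 4.} {\it For any positive integers $d_1,d_2,\dots$ there is a weakly mixing rank-one automorphism $R$ such that for every $n\ge1$
$$\M(R^n)=\{m_E(n):\ E\subset\N\text{ finite}\}.$$}

{\it Proof.} Take an action with the properties of Lemma 3. Fix $n$ and put $g_i=\gcd(n,d_i)$. Let $\sigma$ be a measure of maximal spectral type for $R^n$, and let $\kappa(z)\ge1$ be the multiplicity function. By property 3 we can write $P_i=1_{Z_i}(R^n)$. Property 2 and Lemma 1 now say that for $\sigma$-almost every $z$
\begin{align*}
&\kappa(z)\le m_E(n)&&\text{if }z\in Z_i\text{ for all }i\in E,\\
&g_i\text{ divides }\kappa(z)&&\text{if }z\notin Z_i.
\end{align*}
(The case $E=\emptyset$ shows that $\kappa$ is finite.) Call a pair of disjoint finite sets $E,F$ \emph{complete} if $\{g_i:i\in F\}=\{g_i:i\notin E\}$. For a complete pair, the two displayed statements give
$$\kappa=m_E(n)\quad\text{almost everywhere on}\quad Z(E,F)=\bigcap_{i\in E}Z_i\setminus\bigcup_{i\in F}Z_i .$$
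Since $g_i$ takes finitely many values, every finite $E$ belongs to a complete pair. Property 4 gives $\sigma(Z(E,F))>0$. Hence $m_E(n)\in\M(R^n)$.

It remains to show that almost every $z$ lies in $Z(E,F)$ for some complete pair. Split $\N$ into finitely many classes $J$ according to the value of $g_i$, and put $Z_J=\bigcap_{i\in J}Z_i$. The spectral subspace of $Z_J$ consists of $C_J$-invariant vectors. So $\sigma(Z_J)=0$ for every infinite class, by property 1. For $z$ outside these null sets, let $E$ be the union of the classes $J$ with $z\in Z_J$. This set is finite. Form $F$ by choosing in each other class an index $i$ with $z\notin Z_i$. The pair $E,F$ is complete, and $z\in Z(E,F)$. \hfill$\square$

\section{Non-homogeneous and homogeneous spectra of the powers}

We now deduce the theorem of the introduction.

\medskip
{\bf The case of distinct primes.} Let $d_i=p_i$ be distinct primes. Then $m_E(n)$ is the product of those $p_i$, $i\notin E$, that divide $n$. By Theorem 4,
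$$\M(R^n)=\Bigl\{\text{the divisors of }\prod_{p_i\mid n}p_i\Bigr\}.$$
This contains Theorems 4 and 5 of [Ry2]. Choose the primes so that $p_{k+1}>p_1\cdots p_k+1$, and put $n_k=p_1\cdots p_k$. Then $\M(R^{n_k})$ has $2^k$ elements, the largest being $n_k$. No $p_i$ divides $n_k+1$, so $\M(R^{n_k+1})=\{1\}$. This proves (a).

\medskip
{\bf The case $d_1\mid d_2\mid d_3\mid\cdots$.} Now $m_E(n)$ does not depend on $E$. Theorem 4 gives a weakly mixing rank-one automorphism $S$ with
$$\M(S^n)=\Bigl\{\lim_{i\to\infty}\gcd(n,d_i)\Bigr\}\qquad(n\ge1).\eqno(*)$$
The choice $d_i=p_1\cdots p_i$ gives Theorem 7 of [Ry2]. To obtain (b), let $d_i$ be the largest divisor of $i!$ not divisible by the prime $2011$. If $n=2011^aq$ with $2011\nmid q$, then $\M(S^n)=\{q\}$. In particular, $mm(S^n)=n$ for $n\le2010$ and $mm(S^{2011})=1$. The sequence $mm(S^n)/n$ takes each of the values $2011^{-a}$, $a\ge0$, infinitely often, so all of them are limit points. This proves (b). \hfill$\square$

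\medskip
{\bf Concluding remarks. 1.} In the first case the sequence $mm(R^n)/n$ also has infinitely many limit points. It equals $p_1^{-a}$ at $n=p_1^{a+1}p_k$ for every $k>1$.

\smallskip
{\bf 2.} It is stated in [Ry2], as a principle, that the maximal multiplicities of the powers of any ergodic automorphism $Q$ with discrete spectrum are shared by some weakly mixing automorphism. This follows from $(*)$. Let $\Lambda$ be the eigenvalue group of $Q$, and let $d_i$ be the number of $i!$-th roots of unity in $\Lambda$. The limit in $(*)$ is then the number of $n$-th roots of unity in $\Lambda$, which is the multiplicity of every eigenvalue of $Q^n$ in $L_2$.

\begin{center}
{\bf References}
\end{center}

\begin{description}
\item[{[Ag]}] O. N. Ageev. The homogeneous spectrum problem in ergodic theory. Invent. Math. 160 (2005), 417--446.

\item[{[D]}] A. I. Danilenko. Explicit solution of Rokhlin's problem on homogeneous spectrum and applications. Ergodic Theory Dynam. Systems 26 (2006), 1467--1490.

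\item[{[DS]}] A. I. Danilenko, A. V. Solomko. Ergodic Abelian actions with homogeneous spectrum. arXiv:1001.2259.

\item[{[FW]}] M. Foreman, B. Weiss. An anti-classification theorem for ergodic measure preserving transformations. J. Eur. Math. Soc. 6 (2004), 277--292.

\item[{[J]}] A. del Junco. Transformations with discrete spectrum are stacking transformations. Canad. J. Math. 28 (1976), 836--839.

\item[{[Os]}] V. I. Oseledets. The spectrum of ergodic automorphisms. Dokl. Akad. Nauk SSSR 168:5 (1966), 1009--1011.

\item[{[Ro]}] E. A. Robinson, Jr. Ergodic measure preserving transformations with arbitrary finite spectral multiplicities. Invent. Math. 72 (1983), 299--314.

\item[{[Ry1]}] V. V. Ryzhikov. Spectral multiplicities and asymptotic operator properties of actions with invariant measure. Sb. Math. 200:12 (2009), 1833--1845.

\item[{[Ry2]}] V. V. Ryzhikov. Spectral multiplicity for powers of weakly mixing automorphisms. arXiv:1102.3068; Sb. Math. 203:7 (2012), 1065--1076. Theorem numbers and our description of the proof refer to the arXiv text.
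\end{description}

\end{document}
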